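# A covariant trace formula for Hadamard coefficients, and a spectral action on every globally hyperbolic spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ronge expressed the diagonal Hadamard coefficients of a normally hyperbolic operator through its Green's operators. His formulas require a timelike curve or a time translation, a test function, and the extraction of coefficients from a double expansion. We remove all three. In every dimension, each coefficient is the limit of a single trace built from Green's operators and multiplication operators. The full asymptotic expansion of this trace contains only undifferentiated Hadamard coefficients. This yields an action with the Chamseddine–Connes expansion on every globally hyperbolic spacetime, with no self-adjointness and no conditions at infinity. We also extend Ronge's finite formula to accelerated curves, with the optimal number of terms.

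## 1. Introduction

Let $(M,g)$ be globally hyperbolic, of dimension $d\ge2$ and signature $(-,+,\dots,+)$. Let $P$ be any normally hyperbolic operator on a vector bundle $E$ over $M$. For $\mu\in\mathbb C$, let $G_\mu^\pm$ be the Green's operators of $P+\mu$, so that $\operatorname{supp}G^\pm_\mu\phi\subset J_\pm(\operatorname{supp}\phi)$. Put $G_\mu=G^+_\mu-G^-_\mu$.

Let $V^k(y,x)\in\operatorname{Hom}(E_x,E_y)$ be the Hadamard coefficients, normalised as in [BGP, R1]. We use the heat kernel normalisation $a_k=V^k/k!$. Kernels and integrals refer to the volume measure of $g$.

### 1.1 Previous results

Let $w$ be a future-directed timelike curve with $w(0)=x$, and trivialise $E$ near $x$. Let $f\in C_c^\infty(\mathbb R)$ be odd. Assume that $\mathcal M'f=\mathcal Mf/\Gamma(\frac{\cdot+1}2)$ has no integer zeros, where $\mathcal M$ is the Mellin transform. Let $L_{K,m}$ be the coefficient of $s^{2K+2m+3-d}z^m$ in the small-$s$ expansion of $w^*(G_{-z}(\cdot,x))[f(\cdot/s)]$. Put
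$$
\ell_m=\frac{\pi^{d/2-1}4^{K+m}\,m!}{\mathcal M'f(2K+2m+3-d)}\,L_{K,m},\qquad m_*=\frac d2-1-K .
$$
The main theorem of Ronge's thesis [R1, §5.2] concerns unit speed *geodesics* $w$. It states that for every $o\in\mathbb N_0$,
$$
a_K(x,x)=\sum_{m=0}^{D}\binom{m_*-o}{m}\binom{D+o-m_*}{D-m}\,\ell_{m+o}\tag{1}
$$
holds with $D=K$. Its trace version [R1, §6.1] requires a translation along timelike geodesics. Simpler formulas, valid on all timelike curves, are given for even $d$ and $K<d/2$ [R1, §5.1]. Ronge names the complexity of the formula and the noncanonical time translation as its two main drawbacks.

His later paper [R2] adds a one-term formula using the Green's operators of $M\times\mathbb R$. It does not need geodesics, but it still uses a family of timelike curves, a test function and two coefficient extractions. That paper also recovers $V^k(y,x)$ at timelike separation.

The motivating problem, posed and left open in [R1, §2.1.2] and restated as a goal in [R2], is to find an analogue of the spectral action [CC]. One wants a density, defined in operator terms, with an expansion $\sum_k c_k\operatorname{tr}V^k(x,x)s^{2k-d}$. Ronge's candidate has additional terms containing time derivatives of the $V^k$.

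Lorentzian spectral actions and zeta densities are known under global hypotheses. Dang and Wrochna [DW] treat non-trapping scattering spaces. Sadat Kyaee [SK] extends their zeta density to all dimensions and signatures, and to non-self-adjoint operators on such spaces. See [SK] also for the work of Zeitoun on asymptotically de Sitter spaces and of Strohmaier–Zelditch on stationary ones.

### 1.2 New results

Let $Y_a(r)=r_+^a/\Gamma(a+1)$, an entire family of distributions on $\mathbb R$ with $Y_{-j-1}=\delta^{(j)}$. For $K\in\mathbb N_0$ define
$$
Z_K=\frac{(4\pi)^{d/2}}{2\pi}\int Y_{K-d/2}(\mu)\,G_\mu\,d\mu .\tag{2}
$$
This converges on test sections (Lemma 1). If $p=d/2-K$ is a positive integer, then $Z_K$ is a constant multiple of $(G_0^+)^p-(G_0^-)^p$. Write $(a)_j=a(a+1)\cdots(a+j-1)$.

**Theorem A (trace formula).** *There is $N_0=N_0(d,K)$ with the following property. Let $N\ge N_0$ be an integer, let $\chi\in C_c^\infty(M)$ be arbitrary, and let $\Omega$ be the interior of $\{\chi=1\}$. For $\lambda>0$, the operator*
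$$
S_K(\lambda)=(\lambda G^-_\lambda)^N\,\chi\,Z_K
$$
*has a continuous kernel. As $\lambda\to+\infty$, locally uniformly for $x\in\Omega$,*
$$
S_K(\lambda)(x,x)\sim\sum_{j\ge0}\frac{(N)_j\,(K+1-\frac d2)_j}{j!}\,a_{K+j}(x,x)\,\lambda^{-j}.\tag{3}
$$
*For $\chi_1,\chi_2\in C_c^\infty(\Omega)$, the operator $\chi_1S_K(\lambda)\chi_2$ is trace class on $L^2(E)$, for any Hermitian metric. Its trace has the integrated expansion. In particular,*
$$
\int_M\chi_1\chi_2\operatorname{tr}a_K(x,x)\,dx=\lim_{\lambda\to\infty}\operatorname{Tr}\big(\chi_1(\lambda G_\lambda^-)^N\chi Z_K\chi_2\big).
$$

No curve, vector field, time function or parallel transport is chosen. The cutoffs may have arbitrarily large support, so light cones may have caustics there.

For example, let $d=4$ and $P=\Box$. Then $Z_1=8\pi G_0$ and $a_1(x,x)=\mathrm{scal}/6$, so the Einstein–Hilbert action is
$$
\int_M\chi_1\chi_2\,\mathrm{scal}=48\pi\operatorname{Tr}\big(\chi_1(\lambda G^-_\lambda)^N\chi\,G_0\,\chi_2\big)+O(\lambda^{-\infty}).
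$$

The proof starts from a local formula, which extends the limit formula of [R1, §5.1] to all $K$ and $d$.

**Theorem B (coincidence limit).** *The kernel $Z_K(y,x)$ is smooth for $y\in I_+(x)$ near $x$, and*
$$
a_K(x,x)=\lim_{y\to x,\ y\in I_+(x)}Z_K(y,x).
$$

Theorem A solves the problem of [R1, §2.1.2].

**Corollary C (spectral action).** *Let $(f_k)_{k\ge0}$ be any complex sequence, and fix $N$ large in terms of $d$. There are Schwartz functions $\varphi_0,\varphi_1$ supported in $[1,\infty)$, depending only on $d$, $N$ and $(f_k)$, with the following property. Define*
$$
\mathcal A(\lambda)=\int_1^\infty\Big(\lambda^{d/2}\varphi_0(s)S_0(\lambda/s)+\varphi_1(s)S_{d/2}(\lambda/s)\Big)ds ,
$$
*omitting the second term if $d$ is odd. Then for every $M$, $P$ and $\chi$, locally uniformly on $\Omega$,*
$$
\mathcal A(\lambda)(x,x)\sim\sum_{k\ge0}f_k\,\lambda^{d/2-k}a_k(x,x).
$$
*The trace of $\chi_1\mathcal A(\lambda)\chi_2$ has the integrated expansion.*

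For a Schwartz function $F$, the choice $f_k=(4\pi)^{-d/2}\langle Y_{d/2-k-1},F\rangle$ gives exactly the Riemannian expansion of $\operatorname{Tr}F(P/\lambda)$. The operator $\mathcal A(\lambda)$ is not itself obtained from a functional calculus of $P$.

**Theorem D (accelerated curves).** *Formula (1) holds with $D=2K$ for every future-directed unit speed timelike curve. This is optimal. Suppose $a_K(x,x)=\sum_{m\in S}c_m\ell_m$ for all $M$, $P$ and all such curves, with fixed constants $c_m$ and $m_*\notin S$. Then $|S|\ge2K+1$.*

The condition $m_*\notin S$ is automatic unless $d$ is even and $K<d/2$.

**Borrowed ideas.** Definition (2) is modelled on M. Riesz's fractional wave integrals and on the resolvent formula for fractional powers. Passing to $M\times\mathbb R$ is Hadamard's method of descent, used in related ways in [BS, R2]. The parity property in §5 is that of Gårding's paired oscillatory integrals [G] and of Hirschowitz–Piriou [HP]; we prove what we need about it. The extrapolation in Theorem D resembles Polterovich's formula for heat invariants [Po].

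## 2. Preliminaries

We use the identities
$$
Y_a*Y_b=Y_{a+b+1},\qquad rY_a=(a+1)Y_{a+1},\qquad \widehat{Y_a}(\omega)=(i\omega+0)^{-a-1},
$$
with principal branches throughout. We also use Whitney's theorem that a smooth even function of $u$ is a smooth function of $u^2$, including its version with parameters.

### 2.1 Quoted facts

The following hold for every normally hyperbolic operator on a globally hyperbolic spacetime.

**(F1)** The operator $G^\pm$ inverts $P$ on sections with past, respectively future, compact support. It maps $H^s_c$ continuously to $H^{s+1}_{\rm loc}$ for all real $s$. Its transpose is the operator $G^\mp$ belonging to $P^t$.

**(F2)** The kernel of $G^+-G^-$ is a classical (polyhomogeneous) Lagrangian distribution. Its twisted wavefront set is exactly the null geodesic relation.

For these facts see [BGP], [R1, §2.4] and [DH, Theorem 6.5.3], and see [IS] for the microlocal theory on bundles. We also use propagation of singularities for systems with real scalar principal symbol [De].

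**(F3)** Every point has an open neighbourhood $U$ that is geodesically convex, causally convex and globally hyperbolic. On any such $U$, put
$$
q(y,x)=-g(\exp_x^{-1}y,\exp_x^{-1}y),\quad \mathcal I=\{y\in I_+(x)\},\quad \mathcal J=\{y\in J_+(x)\},
$$
where $\mathcal I$ and $\mathcal J$ are subsets of $U\times U$. Then $G^+\sim\sum_kV^kR_+(2k+2)$. This means that for each $n$, the remainder after sufficiently many terms lies in $C^n(U\times U)$ [R1, §3.1]. The Riesz distributions $R_+$ are supported in $\mathcal J$. Near $\mathcal J$ and off the diagonal,
$$
V^kR_+(2k+2)=\frac{2\pi}{(4\pi)^{d/2}}\,a_k\,Y_{k+1-d/2}(q/4).
$$

### 2.2 One extra dimension

The spacetime $\tilde M=M\times\mathbb R$ with metric $g+du^2$ is globally hyperbolic, and $\tilde P=P-\partial_u^2$ is normally hyperbolic on it. By translation invariance, the kernel of $(\tilde G^\pm)^j$ has the form $\mathcal G_j^\pm(y,x,u-u')$. The distribution $\mathcal G^\pm_j$ is even in $u$. Over a compact subset of $M\times M$ its support is bounded in $u$, because causal curves between two compact sets have bounded length.

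We have $\tilde P(\phi e^{imu})=((P+m^2)\phi)e^{imu}$. Uniqueness of Green's operators therefore gives
$$
(G_{m^2}^\pm)^j(y,x)=\int\mathcal G_j^\pm(y,x,u)e^{-imu}\,du,\qquad m\in\mathbb C.\tag{4}
$$
In particular, $G_\mu^\pm$ is entire in $\mu$. The resolvent identity gives $\partial_\mu(G^\pm_\mu)^j=-j(G_\mu^\pm)^{j+1}$, which by (4) means
$$
\partial_u\mathcal G^\pm_{j+1}=-\frac u{2j}\,\mathcal G^\pm_j.\tag{5}
$$

The Hadamard coefficients of $\tilde P$ equal those of $P$ [BS, Lemma A.12]. Put $c_d=(4\pi)^{(d+1)/2}/2\pi$. Then (F3), applied to $U\times\mathbb R$, reads
$$
c_d\,\mathcal G_1^+\sim\sum_{k\ge0}a_k(y,x)\,Y_{k+(1-d)/2}\Big(\frac{q-u^2}4\Big)\tag{6}
$$
for $(y,x)$ near $\mathcal J$ with $y\ne x$. The remainders are $C^n$ on all of $U\times U\times\mathbb R$. They are supported where $(y,x)\in\mathcal J$ and $u^2\le q$.

**Lemma 1.**

(a) *If $N>d+1+2n$, then $\mathcal G_N^\pm\in C^n$.*

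(b) *For each $s\in\mathbb N_0$ there is $s'=s'(s,d,K)$ such that $Z_K$ and its transpose map $H_c^{s'}$ continuously to $H^s_{\rm loc}$. Moreover,*
$$
P^jZ_K=(-1)^j(K+1-\tfrac d2)_j\,Z_{K+j}.\tag{7}
$$

(c) *Given $N$ and $L$, there is $n$ with the following property. For every compact $\mathcal K\subset M$ there is $C$ such that, for $\lambda\ge1$ and $\phi\in C^n$ supported in $\mathcal K$,*
$$
\sup_{\mathcal K}\Big|(\lambda G_\lambda^-)^N\phi-\sum_{j<L}\binom{-N}j\lambda^{-j}P^j\phi\Big|\le C\lambda^{-L}\|\phi\|_{C^n}.
$$

*Proof.* Causal diamonds are compact, so we may insert cutoffs between the factors of $(\tilde G^\pm)^N$. By (F1), this operator gains $N$ Sobolev derivatives locally. If $N/2>(d+1)/2+n$, a Dirac measure on $\tilde M$ is a $C^n$ function of its base point with values in $H^{-N/2}$. This proves (a).

Apply the same Sobolev bound to $\phi e^{imu}$, cut off outside a sufficiently large fixed $u$-interval. For $\phi$ supported in $\mathcal K$ this gives
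$$
\|(G_\mu^\pm)^j\phi\|_{H^s(\mathcal K)}\le C(1+\mu)^{s/2}\|\phi\|_{H^s},\qquad\mu\ge0.\tag{8}
$$
It also gives uniform bounds for $\mu$ in bounded subsets of $\mathbb C$. By Cauchy's estimates, these bound the $\mu$-derivatives near $0$.

Since $G_\mu(P+\mu)\phi=0$, we have $G_\mu\phi=(-\mu)^{-l}G_\mu P^l\phi$ for every $l$. Together with (8), this proves convergence of (2) and the mapping property. The transpose of $Z_K$ is minus the corresponding operator for $P^t$. Identity (7) follows from $PG_\mu=-\mu G_\mu$. This proves (b).

For each $L'$ there is a polynomial $p$ such that
$$
1-(1+z)^N\sum_{j<L'}\binom{-N}jz^j=z^{L'}p(z).
$$
So the remainder in (c) after $L'$ terms is $(\lambda G^-_\lambda)^N(P/\lambda)^{L'}p(P/\lambda)\phi$. Fix an integer $s>d/2$. By (8), this remainder is uniformly $O(\lambda^{N+s/2-L'})$. Taking $L'\ge L+N+s/2$ proves (c). ∎

## 3. Proof of Theorem B

Define an even distribution $\psi$ on $\mathbb R$ as follows. If the even part of a test function $f$ is $F(u^2/4)$, set
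$$
\langle\psi,f\rangle=\langle Y_{(d-3)/2-K},F\rangle .
$$
It has finite order and is smooth away from $0$.

For even Schwartz functions $f(u)=F(u^2/4)$ we have
$$
\langle Y_{-\alpha}(\mu),\hat f(\sqrt\mu)\rangle=\sqrt{4\pi}\,\langle Y_{\alpha-3/2},F\rangle .
$$
Indeed, for $\frac12<\alpha<1$ both sides are multiples of $\int|u|^{2\alpha-2}f(u)\,du$, and they agree for $f=e^{-u^2/4}$. Both sides are entire in $\alpha$.

Take $\alpha=d/2-K$ and $f(u)=\langle(\mathcal G_1^+-\mathcal G_1^-)(\cdot,\cdot,u),\phi_1\otimes\phi_2\rangle$ for test sections $\phi_1,\phi_2$. This $f$ has compact support. It is smooth because, by (4) and the proof of Lemma 1(b), its Fourier transform decays rapidly. We obtain
$$
Z_K(y,x)=c_d\int\psi(u)\,(\mathcal G_1^+-\mathcal G_1^-)(y,x,u)\,du.\tag{9}
$$

**Lemma 2.** *For each $n$ there is $W\in C^n(U\times U)$ such that $Z_K=W$ on $\mathcal I$ and*
$$
(P_y^jW)(x,x)=(-1)^j(K+1-\tfrac d2)_j\,a_{K+j}(x,x)\qquad(2j\le n).\tag{10}
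$$

*Proof.* Over $\mathcal I$ we have $\mathcal G_1^-=0$ and $q>0$. Each term of (6) is then smooth near $u=0$, so it can be paired with $\psi$. The $k$-th term gives
$$
a_k\,\big(Y_{(d-3)/2-K}*Y_{k+(1-d)/2}\big)(q/4)=a_k\,Y_{k-K}(q/4).
$$
This vanishes on $\mathcal I$ if $k<K$. Pairing a sufficiently late remainder of (6) with $\psi$ gives some $R\in C^n(U\times U)$ supported in $\mathcal J$. Hence, for some $L$, the kernel $Z_K$ agrees on $\mathcal I$ with
$$
W=\sum_{l=0}^La_{K+l}\frac{(q/4)^l}{l!}+R .
$$
Diagonal points are limits of points outside $\mathcal J$. So $R(x,x)=0$ and $W(x,x)=a_K(x,x)$. As $n$ is arbitrary, this proves Theorem B for every $K$. To obtain (10), restrict (7) to $\mathcal I$, let $y\to x$, and apply Theorem B to $Z_{K+j}$. ∎

## 4. Proof of Theorem A

By Lemma 1(b) for the transpose, $x\mapsto Z_K(\cdot,x)$ is a $C^{2d+2}$ family of distributions of order at most some $n_0=n_0(d,K)$. Using Lemma 1(a), choose $N_0$ so that $\mathcal G^-_N\in C^{n_0+2d+2}$ for $N\ge N_0$. Then
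$$
S_K(\lambda)(x',x)=\lambda^N\int(G_\lambda^-)^N(x',y)\,\chi(y)\,Z_K(y,x)\,dy
$$
is a $C^{2d+2}$ kernel. By (4), it depends continuously on $\lambda\in[0,\infty)$ in that topology. A compactly supported kernel of this regularity is trace class, and its trace is the integral over the diagonal. So it remains to prove (3).

The main step is the following proposition, proved in §5.

**Proposition 3.** *If $\kappa\in C_c^\infty(M)$ vanishes near $x_0$, then*
$$
\big((G_\lambda^-)^N\kappa Z_K\big)(x,x)=O(\lambda^{-\infty})
$$
*uniformly for $x$ near $x_0$.*

Fix $x_0\in\Omega$ and a neighbourhood $U$ as in (F3). By Proposition 3, we may replace $\chi$ by any $\chi'\in C_c^\infty(U)$ that equals $1$ near $x_0$.

For $x$ near $x_0$, the function $y\mapsto(G_\lambda^-)^N(x,y)\chi'(y)$ is $C^{n_0}$ and is supported in $J_+(x)\cap U$. Its derivatives of order at most $n_0$ therefore vanish outside $I_+(x)$. The distribution $Z_K(\cdot,x)-W(\cdot,x)$ on $U$ has order at most $n_0$ and is supported outside $I_+(x)$. By [H, Theorem 2.3.3], their pairing is zero. Thus
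$$
\big((\lambda G_\lambda^-)^N\chi'Z_K\big)(x,x)=\big[(\lambda G_\lambda^-)^N\big(\chi'W(\cdot,x)\big)\big](x).
$$
We can choose $W$ as smooth as Lemma 1(c) requires, without changing $N$. The right side is then
$$
\sum_{j<L}\binom{-N}j\lambda^{-j}(P_y^jW)(x,x)+O(\lambda^{-L}),
$$
uniformly near $x_0$. Now (10) and $\binom{-N}j=(-1)^j(N)_j/j!$ give (3). ∎

## 5. Proof of Proposition 3

Both kernels in Proposition 3 are singular along the same null geodesics, so a wavefront set argument is not enough. Lemma 2 is not available beyond convex neighbourhoods. We show instead that the positive and negative frequencies cancel to all orders.

### 5.1 The Lagrangian

Work on $X=\{(y,x,u):y\neq x\}$, and put
$$
A(y,x,u)=\mathcal G_1^+(y,x,u),\qquad B(y,x,u)=\mathcal G_1^-(x,y,u).
$$
By (F1), the pointwise transpose $B^t$ is the kernel $A$ belonging to $P^t$.

On $X$, the supports of $\mathcal G_1^+$ and $\mathcal G_1^-$ are disjoint. So by (F2), $A$ and $B$ are classical Lagrangian distributions. Their wavefront set is the closed conic Lagrangian $\Lambda$ consisting of the points
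$$
(y,x,u;\xi,\xi',\eta)=\big(\gamma_v(1),x,u;\,-\omega\dot\gamma_v(1)^\flat,\ \omega v^\flat,\ -\omega u\big).
$$
Here $v\in T_xM\setminus0$ is future causal, $\gamma_v(s)=\exp_x(sv)$, $u^2=-g(v,v)$, and $\omega\in\mathbb R\setminus0$. Denote this point by $[v,u,\omega]$, and put $\Lambda_0=\Lambda\cap\{u=0\}$. On $\Lambda$ we have
$$
\xi\ne0;\qquad u=0\Rightarrow\xi\text{ is null};\qquad u\ne0\Rightarrow\xi\text{ is timelike and }\eta\ne0.\tag{11}
$$
There are no closed causal curves, so a point of $\Lambda$ is determined by $(y,x,u,\xi)$. Cutoffs in these variables therefore suffice to microlocalise on $\Lambda$. We write $-\rho$ for the point obtained from $\rho$ by reversing the covector.

Let $\rho\in\Lambda_0$. Since $v\neq0$, the map $(x,u):\Lambda\to M\times\mathbb R$ is a submersion. Its fibres are therefore immersed by $(y,\xi)$ as conic Lagrangians in $T^*M$. By [H, Theorem 21.2.16], we can choose coordinates $y$ such that $(\xi,x,u)$ are coordinates on $\Lambda$ near $\rho$, and hence also near $-\rho$. Call such a chart *adapted*.

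In an adapted chart, let $H(\xi,x,u)$ be the function $y\cdot\xi$ on $\Lambda$. It satisfies $H(t\xi,x,u)=tH(\xi,x,u)$ for all real $t\ne0$, and it is even in $u$. The canonical one-form vanishes on $\Lambda$, so
$$
dH=y\,d\xi-\xi'\,dx-\eta\,du .
$$
Hence $y\cdot\xi-H$ parametrises $\Lambda$ near $\pm\rho$, and $\partial_uH=\omega u$. For small $u,u'$ it follows that
$$
H(\xi,x,u')-H(\xi,x,u)=\tfrac14(u'^2-u^2)\,h(\xi,x,u,u'),\tag{12}
$$
where $h$ is smooth and nowhere zero. Indeed, $h=2\omega$ at $u=u'=0$.

Near $\pm\rho$, any classical Lagrangian distribution for $\Lambda$ can be written as
$$
\int e^{i(y\cdot\xi-H)}\sigma(\xi,x,u)\,d\xi .
$$
We call $\sigma$ its *reduced amplitude*. Modulo rapidly decreasing symbols, $\sigma$ is $(2\pi)^{-d}e^{iH}$ times the Fourier transform in $y$ of the localised distribution.

### 5.2 Parity

Let $\mathcal C\subset\mathbb R^p$ be an open cone disjoint from $-\mathcal C$. Let $b\sim\sum b_j$ be a vector-valued classical symbol on $\mathcal C\cup-\mathcal C$, with $b_j$ positively homogeneous of degree $\nu-j$. We say that $b$ has *parity* $c\in\mathbb C\setminus0$ if
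$$
b_j(-\theta)=c\,(-1)^jb_j(\theta)\qquad(\theta\in\mathcal C,\ j\ge0).
$$
A distribution is *paired at* $\rho$ if, microlocally near $\rho$ and $-\rho$, it equals $\int e^{i\Phi}b\,d\theta$, where:

- $\Phi$ is a nondegenerate phase that is odd in $\theta$ and, on $\mathcal C$, parametrises $\Lambda$ near $\rho$;
- $b$ has some parity.

A tuple is regarded as one vector-valued distribution, so its components must share the same $c$. Being paired is an open condition on $\rho$. It is preserved by differential operators. Multiplication by a smooth function preserves the parity of $b$.

**Lemma 4.** *If $F$ is paired at $\rho\in\Lambda_0$, then its reduced amplitude in every adapted chart has a parity near $\rho$.*

*Proof.* Evaluate the localised Fourier transform in $y$ at $t\xi$, with $t\in\mathbb R\setminus 0$, and substitute $\theta\mapsto t\theta$. Since $\Phi$ is odd, the result is
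$$
|t|^p\iint e^{it(\Phi-y\cdot\xi)}\,b(y,x,u,t\theta)\,dy\,d\theta .
$$
There is one critical point. It has $\theta\in\mathcal C$ and critical value $-H$, and it is nondegenerate because the chart is adapted. Let $\varsigma$ be the signature of its Hessian. Stationary phase [H, Theorem 7.7.5] gives, as $t\to\pm\infty$, the expansion
$$
e^{-itH}\,|t|^{\nu+(p-d)/2}\,c_\pm e^{\pm i\pi\varsigma/4}\sum_{j,l}t^{-j-l}\mathcal L_lb_j .
$$
Here $c_+=1$ and $c_-=c$. The $\mathcal L_l$ are differential operators evaluated at the critical point, and they are the same for both signs of $t$. So the reduced amplitude has degree $\nu+(p-d)/2$ and parity $ce^{-i\pi\varsigma/2}$. ∎

**Lemma 5.** *The tuple $(A,B)$ is paired at every point of $\Lambda_0$. Its reduced amplitudes have degree $-1$.*

*Proof.* The tuple $F=(A,B^t)$ solves $\mathcal PF=0$ on $X$, where $\mathcal P=\tilde P\oplus\tilde P^t$ acts in $(y,u)$. Fix $[v,0,\omega]\in\Lambda_0$, and put $\rho(s)=[sv,0,\omega/s]$ for $0<s\le1$. Both $\rho(s)$ and $-\rho(s)$ are bicharacteristics of $\mathcal P$.

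For small $s$, expansion (6) represents $c_dA$ with the one-variable phase $\theta(q-u^2)/4$ and the amplitude
$$
\frac1{2\pi}\sum_ka_k\,(i\theta)^{(d-3)/2-k}.
$$
This amplitude has a parity that does not depend on $P$. So $F$ is paired at $\rho(s)$ for small $s$. By the proof of Lemma 4, the reduced amplitude has degree $\frac{d-3}2+\frac{1-d}2=-1$. This degree is determined by the order of the Lagrangian distribution, so it is the same in every adapted chart.

The set of $s$ for which $F$ is paired at $\rho(s)$ is open. We show that it is closed. Let $s_0$ be a limit point, and let $\sigma$ be the reduced amplitude in a chart adapted at $\rho(s_0)$. By Lemma 4, $\sigma$ has some parity $c$ near $\rho(s_1)$, for some $s_1$ close to $s_0$. Define $F'$ by keeping $\sigma$ on $\mathcal C$ and extending it to $-\mathcal C$ with parity $c$.

Then $F'=F$ microlocally at $-\rho(s_1)$, and also along $\rho(s)$ for $s$ between $s_0$ and $s_1$. So $\mathcal PF'$ is microlocally smooth along this segment of $\rho$. It is paired, so by Lemma 4 it is also microlocally smooth along the corresponding segment of $-\rho$. By propagation of singularities, $F-F'$ is microlocally smooth at $-\rho(s_0)$. Hence $F$ is paired at $\rho(s_0)$. ∎

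### 5.3 The product of the two kernels

For $x$ near $x_0$ and $u'\ne0$, define
$$
T(x,u,u')=\int B(y,x,u')\,\kappa(y)\,A(y,x,u)\,dy .
$$
This is a distribution in $u'\neq0$ that depends smoothly on $(x,u)$. Indeed, by (11), testing $B$ in $u'\neq0$ gives a smooth function of $(y,x)$, and testing $A$ in $y$ gives a smooth function of $(x,u)$.

**Lemma 6.** *For $(x,u,u')$ near $(x_0,0,0)$ with $u'\ne0$,*
$$
T=\int_{\mathbb R}e^{i\omega(u'^2-u^2)/4}\,\tau(x,u,u',\omega)\,d\omega+T_\infty .
$$
*Here $T_\infty$ and $\tau$ are smooth, also across $u'=0$. The symbol $\tau$ has an expansion*
$$
\tau\sim|\omega|^{d-3}\sum_{j\ge0}\tau_j(x,u,u')\,\omega^{-j},
$$
*with the same coefficients for $\omega\to+\infty$ and $\omega\to-\infty$.*

*Proof.* Let $\Sigma$ be the part of $\Lambda_0$ where $x=x_0$ and $y\in\operatorname{supp}\kappa$. It is compact modulo dilations. Choose finitely many operators
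$$
Q_i=\alpha_i(y)\,\beta_i(D_y)\,\alpha_i(y),\qquad 1\le i\le n,
$$
each in an adapted chart with a trivialisation of $E$. We require the following:

- $\alpha_i\in C_c^\infty$ vanishes near $x_0$.
- $\beta_i$ is smooth and even, vanishes near $0$, and is homogeneous of degree $0$ for large $\xi$.
- The supports are so small that, for $(x,u)$ near $(x_0,0)$, the part of $\Lambda$ over them is parametrised by the function $H$ of the chart, on a connected cone $\mathcal C$ and its negative.
- Every point of $\Sigma$ has a conic neighbourhood on which, for some $i$, we have $\alpha_i=\beta_i=1$ for large $\xi$.

Put $A_0=\kappa A$ and $A_i=(1-Q_i)A_{i-1}$. Then
$$
\kappa A=\sum_{i=1}^nQ_iA_{i-1}+A_n .
$$
In its own chart, $\beta_i(D_y)$ multiplies the reduced amplitude by an even function, and so preserves its parity. By Lemmas 4 and 5 and induction, $A_i$ is a classical Lagrangian distribution of the same order as $A$. Moreover, $(A_i,B)$ is paired along $\Lambda_0$ for $x$ near $x_0$.

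The wavefront set of $A_i$ is contained in that of $A_{i-1}$. It misses the points near which $\alpha_i=\beta_i=1$. So $A_n$ is smooth for $(x,u)$ near $(x_0,0)$. Since $\xi\ne0$ on $\Lambda$, its contribution to $T$ is smooth in all of $(x,u,u')$.

By Parseval's formula and the oddness of $H$, the term $Q_iA_{i-1}$ contributes
$$
(2\pi)^d\int e^{i(H(\xi,x,u')-H(\xi,x,u))}\,\sigma'(-\xi,x,u')\,\beta_i(\xi)\,\sigma(\xi,x,u)\,d\xi .
$$
Here $\sigma$ is the reduced amplitude of $\alpha_iA_{i-1}$, and $\sigma'$ is that of $\alpha_iB$ times the volume density. Both have degree $-1$. Locally, both have the same parity $c$ as the reduced amplitude of $B$. Since $\operatorname{WF}(B)=\Lambda$, this $c$ is uniquely determined, and hence is constant on $\mathcal C$. By compactness, the parity relations hold on $\operatorname{supp}\beta_i$ for all $(x,u,u')$ near $(x_0,0,0)$.

For $\xi\in\mathcal C$, the homogeneous components therefore satisfy
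$$
\sigma'_k(\xi)\,\sigma_l(-\xi)=(-1)^{k+l}\,\sigma_k'(-\xi)\,\sigma_l(\xi).
$$
The constant $c$, which carries the Maslov phases, has cancelled. The product amplitude has degree $-2$ and parity $1$.

Now write $\xi=t\vartheta$, with $t\in\mathbb R$ and $\vartheta\in\mathcal C\cap S^{d-1}$. Then $d\xi=|t|^{d-1}dt\,d\vartheta$. Use (12), substitute $\omega=t\,h(\vartheta,x,u,u')$, and integrate over $\vartheta$. This gives the stated form. ∎

### 5.4 Conclusion

For $x$ near $x_0$, put
$$
\Theta_N(x,u')=\int\mathcal G_N^-(x,y,u')\,\kappa(y)\,Z_K(y,x)\,dy .
$$
This function is continuous, and it is even and compactly supported in $u'$. By (4), its Fourier transform in $u'$, evaluated at $\sqrt\lambda$, is the quantity in Proposition 3. So it suffices to prove that $\Theta_N$ is smooth.

Off the diagonal, the two terms of (9) are separately defined, by (11) and its time reverse, and they have disjoint supports. Only the term
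$$
Z^+=c_d\int\psi(u)A(\cdot,\cdot,u)\,du
$$
contributes to $\Theta_N$. By (5), on $u'\ne0$ we have
$$
\Theta:=(N-1)!\Big(-\frac2{u'}\partial_{u'}\Big)^{N-1}\Theta_N=\int B\,\kappa\,Z^+\,dy=c_d\int\psi(u)\,T(x,u,u')\,du .
$$

*Step 1: $\Theta$ is smooth for $u'\ne0$.* The distribution $\psi$ is singular only at $0$, and $\eta\ne0$ on $\Lambda\setminus\Lambda_0$. By the wavefront rules for products and pushforwards, $\operatorname{WF}(Z^+)$ lies in the projection of $\Lambda_0$. Its $y$-covectors are thus nonzero and null. The $y$-covectors of $\operatorname{WF}(B)$ over $u'\ne0$ are timelike. No two of these add to zero, so the integral over $y$ is smooth in $(x,u')$.

*Step 2: $\Theta$ extends smoothly across $u'=0$.* Let $\zeta(u)$ be an even cutoff with small support that equals $1$ near $0$. By (11), $(1-\zeta)\psi$ contributes a smooth function to $Z^+$. Its contribution to $\Theta$ is therefore smooth across $u'=0$.

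For $\zeta\psi$ we use Lemma 6. Up to a smooth function and the factor $c_d$, its contribution is
$$
\int e^{i\omega u'^2/4}\,b(x,u',\omega)\,d\omega,\qquad b=\big\langle\psi(u),\,e^{-i\omega u^2/4}\zeta(u)\,\tau\big\rangle .\tag{13}
$$
The interchange of integrals is justified after testing in $u'\ne0$, which makes the $\omega$-integrand rapidly decreasing.

For $F$ in a bounded subset of $C_c^\infty(\mathbb R)$, Taylor's formula gives the standard expansion
$$
\langle Y_a,e^{-i\omega r}F(r)\rangle\sim\sum_{l\ge0}\frac{(a+1)_l}{l!}F^{(l)}(0)\,(i\omega)^{-a-1-l},\qquad\omega\to\pm\infty .
$$
Apply it with $a=(d-3)/2-K$. We obtain, with all derivatives in $(x,u')$,
$$
b\sim|\omega|^{d-3}(i\omega)^{K-(d-1)/2}\sum_{j\ge0}b_j(x,u')\,\omega^{-j}.
$$
Since $|\omega|^{d-3}=(i\omega)^{(d-3)/2}(-i\omega)^{(d-3)/2}$, the prefactor equals
$$
(-i\omega)^{(d-3)/2}\,(i\omega)^{K-1}.
$$
Because $K$ is an integer, every term of the expansion is a smooth function of $(x,u')$ times a power $(-i\omega)^\nu$. The coefficient is the same for both signs of $\omega$.

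The inverse Fourier transform of $(-i\omega+0)^\nu$ is $Y_{-\nu-1}(-r)$. It vanishes at $r=u'^2/4>0$. So we may subtract any finite number of these terms from $b$ without changing (13) on $u'\neq0$. What remains is a compactly supported distribution in $\omega$ plus a function of arbitrarily fast polynomial decay. Both depend smoothly on $(x,u')$. Hence, for every $n$, the integral (13) agrees on $u'\ne0$ with a function that is $C^n$ across $u'=0$. This proves Step 2.

*Step 3: integration.* The extension of $\Theta$ is even in $u'$, so it is a smooth function of $x$ and $r=u'^2/4\ge0$. For $r>0$ we have
$$
(N-1)!\,(-\partial_r)^{N-1}\Theta_N=\Theta,
$$
and $\Theta_N$ vanishes for large $r$. Integrating $N-1$ times from $r=+\infty$ shows that $\Theta_N$ agrees, for $u'\neq0$, with a smooth function of $(x,u'^2)$. By continuity, it also agrees with that function at $u'=0$. This proves Proposition 3 and completes the proof of Theorem A. ∎

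## 6. Proof of Corollary C

The kernel of $S_K(\lambda)$ is continuous in $\lambda\in[0,\infty)$ with values in $C^{2d+2}$. So $\mathcal A(\lambda)$ has a $C^{2d+2}$ kernel, and the trace statement follows from the pointwise one.

The same continuity shows that the remainder in (3) after $L$ terms is bounded by $C\lambda^{-L}$ for *all* $\lambda>0$. Replace $\lambda$ by $\lambda/s$ and integrate against a Schwartz function $\varphi(s)$ supported in $[1,\infty)$. This multiplies the $j$-th coefficient by $\int s^j\varphi(s)\,ds$, and the remainder is still $O(\lambda^{-L})$.

If $d$ is odd, then $(1-d/2)_j\ne0$ for all $j$. So every term $\lambda^{d/2-k}a_k$ occurs in the expansion of $\lambda^{d/2}S_0$, with a nonzero universal factor.

If $d$ is even, exactly the terms with $k<d/2$ occur there. The remaining terms $\lambda^{-j}a_{d/2+j}$ occur in the expansion of $S_{d/2}$, with the nonzero factors $(N)_j$.

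By Durán's theorem [Du], every complex sequence is the moment sequence of a Schwartz function supported in $[0,\infty)$. Translation changes moments by an invertible triangular transformation, so the same holds for $[1,\infty)$. Choose the relevant moments of $\varphi_0$ and $\varphi_1$ to be the $f_k$ divided by the factors above. ∎

## 7. Proof of Theorem D

Put $\nu(t)=q(w(t),x)/t^2$. Ronge's expansion [R1, Proposition 5.2.1] holds for every future-directed timelike curve. In our notation it states that
$$
\ell_m=\sum_{n=0}^K\frac{4^n\,n!}{(2n)!}\binom{m-m_*}{n}\,\partial_t^{2n}\Big[\nu(t)^{m-m_*-n}\,a_{K-n}(w(t),x)\Big]_{t=0}.\tag{14}
$$
In normal coordinates at $x$,
$$
w(t)=t\,\dot w(0)+\tfrac12t^2\,\nabla_t\dot w(0)+O(t^3).
$$
Unit speed implies $g(\dot w,\nabla_t\dot w)=0$, and hence $\nu=1+O(t^2)$. So the derivative in the $n$-th summand of (14) is a polynomial in $m$ of degree at most $n$.

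Thus $\ell_m=p(m)$ for a polynomial $p$ of degree at most $2K$. At $m=m_*$ only the summand $n=0$ survives, so $p(m_*)=a_K(x,x)$. Formula (1) with $D=2K$ is Lagrange's formula for $p(m_*)$ with nodes $o,\dots,o+2K$.

For optimality, work in Minkowski space with $x=0$ and
$$
w(t)=(\sinh t,\ \cosh t-1,\ 0,\dots,0).
$$
Then $\nu(t)=(2\cosh t-2)/t^2=1+t^2/12+O(t^4)$. For $\beta\ge0$, choose a positive smooth function $\varrho$ with $\varrho(w(t))=1+\beta t^2$. For $c\in\mathbb R$, let $P=\varrho(\Box-c)\varrho^{-1}$. Its Hadamard coefficients satisfy
$$
a_k(w(t),0)=(1+\beta t^2)\,c^k/k!.
$$

By (14), the coefficient of $c^{K-n}\beta^0$ in $p$ has degree exactly $2n$ in $m$. For $n\ge1$, the coefficient of $c^{K-n}\beta$ has degree exactly $2n-1$. So the polynomials $p$ arising from these examples span all polynomials of degree at most $2K$.

A universal formula therefore forces $p(m_*)=\sum_{m\in S}c_m\,p(m)$ for every such polynomial. If $|S|\le2K$ and $m_*\notin S$, the polynomial $p(m)=\prod_{s\in S}(m-s)$ contradicts this. ∎
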